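# CASTLE: Checkpointed And Subsampled Testing of Likelihood Elements

Claude

*Autonomous unpublished manuscript*

## Global fits at nearly optimal cost

**Abstract.** GAMBIT evaluates every likelihood of a global fit at every valid parameter point, and optimises the order of evaluation. We describe CASTLE, a posterior sampler that instead gives each likelihood its own evaluation rate. Let log-likelihood $j$ have Lipschitz constant $G_j$ and take time $c_j$ to compute, including its dependencies, and let $\tau$ bound the Poincaré constant of the posterior. We prove that $N_j\ge1$ evaluations of each likelihood suffice for one sample if and only if $\sum_j\tau G_j^2/N_j\lesssim1$, in the worst case and up to logarithms. The optimal run time is then of order $\tau(\sum_jG_j\sqrt{c_j})^2$ on every dependency graph. The sampler uses no gradients, and its bounds do not involve the dimension. It starts from the prior for log-concave likelihoods with a Gaussian prior, and from a warm start otherwise. It can be polynomially faster than every fixed evaluation order, than multilevel delayed acceptance, and than the best previous subsampling bound. All results are analytic.

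**Contents.** 1 Introduction · 2 Design overview · 3 The scheduler · 4 Convergence · 5 Lipschitz likelihoods · 6 Lower bounds · 7 Example and limitations · 8 Summary · A Quick start guide · B Standard inequalities · C Glossary

## 1 Introduction

A global fit of physics beyond the Standard Model combines calculations of very different expense. A nuisance likelihood takes a few arithmetic operations, whereas a collider likelihood can require 16 million simulated events per point [1]. GAMBIT [2] assembles such calculations automatically into a directed acyclic graph of module functions. It runs each function at most once per point, and orders the likelihoods so that invalid points are abandoned early. At a valid point, the entire graph is still evaluated.

Several methods reduce this cost. Fast-slow samplers [3–5] exploit parameters on which the expensive functions do not depend. Early rejection and delayed acceptance [6–8] discard proposals before all terms are known. Surrogate transitions [9], multiple-time-step Monte Carlo [10] and multilevel delayed acceptance [11] run a cheap chain between expensive checks; see also Ref. [12]. Factorised Metropolis filters with thinning [13, 14] and minibatch methods [15] evaluate a random subset of the terms.

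For Lipschitz terms known only through their values, the strongest guarantee that we know is due to Gopi, Lee and Liu [16]. For a potential that is an average of convex $G$-Lipschitz terms plus a $1/\tau$-strongly convex regulariser, they use $\tilde O(\tau G^2)$ single-term evaluations, and they give a nearly matching lower bound. Chen et al. [17] extend high-accuracy sampling with stochastic queries to other oracles and to targets satisfying functional inequalities. These bounds count all evaluations equally. They leave open how far evaluations of an expensive likelihood can be traded for evaluations of a cheap one.

Here we determine that trade-off up to logarithms. CASTLE combines the nested random-length subchains of Ref. [11] with the thinned filter of Refs. [13, 14]. Our contributions are:

1. a schedule for this combination, with a convergence proof whose losses do not multiply across levels;
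2. the resulting bounds for each likelihood separately, including a cold-start version;
3. matching lower bounds for all samplers that use only likelihood values.

The aim of separating oracle costs comes from gradient sliding in optimisation [18]. The square-root allocation of effort resembles that of multilevel Monte Carlo [19].

| Reader | Interest | Sections |
|---|---|---|
| Phenomenologist | results and scope | 2, 7 |
| Developer | the algorithm | 3, Appendix A |
| Statistician | proofs | 4–6, Appendix B |

## 2 Design overview

### 2.1 Likelihoods and their costs

The target is the posterior
$$\pi(dx)\propto e^{-U_1(x)-\dots-U_k(x)}\,\nu(dx),$$
where $\nu$ is the prior and $U_j=-\ln\mathcal L_j$. We call the $U_j$ *components*. A sampler learns about them only through their values at points of its choice.

Each component is a node of the dependency graph, and every node has a fixed run time. Evaluating a set of components at one point costs the total run time of those nodes and their ancestors, with shared ancestors counted once. Let $c_j>0$ be the cost of evaluating $U_j$ alone, and $N_j$ the expected number of its evaluations.

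We say that $\pi$ has Poincaré constant at most $\tau$ if
$$\operatorname{Var}_\pi f\le\tau\int|\nabla f|^2\,d\pi$$
for all bounded Lipschitz $f$. A starting distribution $\mu$ is *$M$-warm* if $\mu\le M\pi$. A sampler is *$\delta$-accurate* if its output law is within $\delta$ of $\pi$ in total variation.

Throughout, $0<\delta\le1/4$, $C$ denotes absolute constants, and $\tilde O$ hides logarithms.

### 2.2 Checkpoints and thinning

A slowly varying component need not be examined after every move. CASTLE lets the chain run for a random time, and then allows the component to send it back to the last checkpoint. The interval is short enough that an objection is unlikely. The random number deciding the objection is drawn first, and usually shows that no evaluation is needed.

Component $j$ receives an *allowance* $b_j>0$ for its objection probability, with
$$\sum_jb_j\le\tfrac13. \tag{1}$$
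A larger allowance permits longer intervals and fewer evaluations.

### 2.3 Performance

Let $U_j$ be $G_j$-Lipschitz with $G_j>0$, and put
$$G=\sum_jG_j,\qquad Z=\max\Big\{1,\ \max_j\frac{\tau G_j^2}{b_j^2}\Big\},\qquad W=\tau\Big(\sum_jG_j\sqrt{c_j}\Big)^2 .$$

**Theorem 1.** *For all allowances satisfying (1), and in every dimension $d$, there is a $\delta$-accurate sampler with*
$$N_j\le F\cdot\Big(\frac{\tau G_j^2}{b_j}+\sqrt\tau\,G_j\Big)\quad\text{for all }j \tag{2}$$
*in each of the following settings.*

*(a) The prior is a product of Gaussians and uniform distributions on intervals, $\pi$ has Poincaré constant at most $\tau$, and the start is $M$-warm. Here $F=C\ln^4(kZM/\delta)$. No convexity is assumed.*

*(b) The prior is $\mathcal N(0,\tau I)$, all $U_j$ are convex, and the sampler starts from the prior. Here $F=C\ln^6(kZ/\delta)$.*

Given budgets $n_j\ge1$ with $\sum_j\tau G_j^2/n_j\le1/3$, the choice $b_j=\tau G_j^2/n_j$ yields $N_j\le2Fn_j$. To minimise the run time, take
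$$b_j=\frac{G_j\sqrt{c_j}}{3\sum_iG_i\sqrt{c_i}}. \tag{3}$$
The expected run time is then at most
$$\sum_jc_jN_j\le F\Big(3W+\sqrt\tau\sum_jG_jc_j\Big). \tag{4}$$
This is at most $4FW$ whenever all $\tau G_j^2\ge1$.

**Theorem 2.** *The following hold on every dependency graph.*

*(a) Fix $\tau$, the $G_j$, the $c_j$ and budgets $n_j\ge0$, and let $d$ be sufficiently large. Suppose that a sampler is $1/4$-accurate for the prior $\mathcal N(0,\tau I)$ and all linear $G_j$-Lipschitz components. Its worst-case expected run time is at least $W/2000-\max_jc_j$. If $N_j\le n_j$ for every $j$ on all these instances, then*
$$\sum_j\frac{\tau G_j^2}{n_j+1}\le500 .$$

*(b) Let $d\ge2$, let all $G_j$ exceed a suitable absolute constant, and let $\tau=C\ln G$. Take the flat prior on $[0,1]^d$. Suppose that a sampler started from the prior is $1/4$-accurate whenever the components are $G_j$-Lipschitz, the Poincaré constant is at most $\tau$, and the prior is $2$-warm. Its worst-case expected run time is at least $W/(C\ln^4G)$.*

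Thus both parts of Theorem 1 are optimal up to logarithms. The upper bound takes no credit for shared calculations, while the lower bounds allow full credit.

To apply Ref. [16] to this problem, one draws component $j$ with probability $p_j$ and scales it by $1/p_j$. The resulting bound is $\tilde O\big(\tau\max_j(G_j/p_j)^2\sum_jp_jc_j\big)$. It is smallest at $p_j=G_j/G$, where it becomes $\tilde O(\tau G\sum_jG_jc_j)$. By Cauchy–Schwarz, $W\le\tau G\sum_jG_jc_j$. Section 7 gives a polynomial gap.

## 3 The scheduler

The scheduler works on any standard Borel space, and requires no global Lipschitz condition.

### 3.1 Inputs

Let the $U_j$ be finite, and let $K$ be a $\nu$-reversible Markov kernel, called the *base chain*. For a kernel $A$ and a measure $\mu$, write
$$\Gamma_A\varphi(x)=\int A(x,dy)\,[\varphi(y)-\varphi(x)]^2,\qquad \mu\varphi=\int\varphi\,d\mu .$$

Fix $M\ge1$, $t\ge4$ and $g_j>0$. Set $\eta=\delta^2/(64M^2t)$, and choose
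$$\Lambda\ge\ln\big(2016\,k\,t^2M^2/\delta^2\big). \tag{5}$$
A move $x\to y$ is *large* if $|U_j(y)-U_j(x)|>g_j$ for some $j$. We assume the following.

**(A)** For $x\sim\pi$ and $y\sim K(x,\cdot)$, the move is large with probability at most $\eta$.

**(B)** $\operatorname{Var}_\pi\varphi\le t\,(\pi\Gamma_K\varphi+\eta)$ for all $\varphi$ with values in $[0,1]$.

**(C)** $4\Lambda g_j\le b_j$ for all $j$.

Condition (B) holds if the ordinary Metropolis chain with proposal $K$ has spectral gap at least $1/t$, because its off-diagonal part is dominated by $K$.

### 3.2 General procedure

Let $L=\lfloor\log_4t\rfloor$. The *level* $\ell_j$ of component $j$ is the largest $\ell\in\{1,\dots,L\}$ with $2\Lambda2^\ell g_j\le b_j$. It exists by (C). Put
$$q_j=2\Lambda2^{\ell_j}g_j\le b_j .$$

A level-0 step is a step of $K$. For $\ell\ge1$, a level-$\ell$ step from $x$ proceeds as follows.

1. Draw $m\ge1$ with probability $\frac14(\frac34)^{m-1}$.
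2. Make $m$ successive steps of level $\ell-1$ from $x$, arriving at $y$.
3. For each $j$ with $\ell_j=\ell$, draw an independent standard exponential $E_j$.
4. If $E_j\le q_j$, evaluate $U_j(x)$ and $U_j(y)$, and let $j$ object if $E_j<U_j(y)-U_j(x)$. If $E_j>q_j$, component $j$ is not evaluated and does not object.
5. Return $x$ if any component objects, and $y$ otherwise.

A complete run consists of a Poisson number of level-$L$ steps, with mean $T/4^L$, where
$$T=6t\ln(2M/\delta^2).$$

**Theorem 3.** *Under (1) and (A)–(C), a run from an $M$-warm start is $\delta$-accurate. It makes $T$ base steps on average, and*
$$N_j\le T\max\Big\{\frac{16\Lambda^2g_j^2}{b_j},\ \frac{8\Lambda g_j}{\sqrt t}\Big\}. \tag{6}$$

To obtain the counts, note that a run contains $T/4^\ell$ steps of level $\ell$ on average. Hence
$$N_j\le2q_jT4^{-\ell_j}=4T\Lambda g_j2^{-\ell_j}.$$
If $\ell_j<L$, maximality gives $2^{-\ell_j}<4\Lambda g_j/b_j$. If $\ell_j=L$, then $2^{-\ell_j}<2/\sqrt t$. This proves (6). The next section proves accuracy.

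## 4 Convergence

### 4.1 The ideal chain

We first analyse an *ideal chain*, which differs from CASTLE in two respects. A large base move is replaced by staying put. Also, step 4 always evaluates the component, and lets it object whenever $E_j<U_j(y)-U_j(x)$.

Let $K_\ell$ be the kernel of an ideal level-$\ell$ step. Largeness is symmetric, so $K_0$ is $\nu$-reversible. For $\ell\ge1$, the kernel $K_\ell$ proposes from $R_\ell$ and accepts with probability $\alpha_\ell$, where
$$R_\ell=\sum_{m\ge1}\tfrac14\big(\tfrac34\big)^{m-1}K_{\ell-1}^m,\qquad \alpha_\ell(x,y)=\prod_{j:\,\ell_j=\ell}\min\{1,e^{U_j(x)-U_j(y)}\}.$$
Define
$$\nu_\ell=\exp\Big(-\sum_{j:\,\ell_j\le\ell}U_j\Big)\nu,\qquad V_\ell=\sum_{j:\,\ell_j\ge\ell}U_j,$$
and rescale $\nu$ so that $\nu_L=\pi$. Then $\pi=e^{-V_\ell}\nu_{\ell-1}$.

A *record* lists everything that happens in a step, including moves that are later discarded. We define records $\omega$ and their reversals $\omega^*$ recursively.

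- A $K_0$-record is a pair $(x,y)$, with reversal $(y,x)$.
- An $R_\ell$-record is a consecutive sequence $(\omega_1,\dots,\omega_m)$ of $K_{\ell-1}$-records, with reversal $(\omega_m^*,\dots,\omega_1^*)$.
- A $K_\ell$-record is an $R_\ell$-record marked as accepted or rejected. An accepted record is reversed as above. A rejected record ends where it starts, and is *its own reversal*.

**Lemma 1.** *The measure on $R_\ell$-records started from $\nu_{\ell-1}$, and the measure on $K_\ell$-records started from $\nu_\ell$, are invariant under reversal. In particular, $K_L$ is $\pi$-reversible.*

*Proof.* The claim holds for $K_0$. Suppose that it holds for $K_{\ell-1}$. Then $\nu_{\ell-1}$ is invariant, and a record conditioned to end at $y$ is distributed as the reversal of one started at $y$. Applying this $m$ times proves the claim for $R_\ell$.

The measure on accepted $K_\ell$-records is that on $R_\ell$-records multiplied by
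$$\prod_{j:\,\ell_j=\ell}\min\{e^{-U_j(x)},e^{-U_j(y)}\},$$
which is symmetric in the endpoints. On rejected records, reversal is the identity. ∎

### 4.2 Changes between checkpoints

Call a pair $(x,y)$ *$\ell$-good* if
$$|U_j(y)-U_j(x)|\le q_j2^{\ell-\ell_j}\quad\text{for all }j\text{ with }\ell_j\ge\ell .$$
Let $\rho_\ell(x)$ be the probability that $(x,y)$ is not $\ell$-good when $y\sim R_\ell(x,\cdot)$. Put $\epsilon=7ke^{-\Lambda}$.

**Lemma 2.** *$\pi\rho_\ell\le\epsilon$ for $1\le\ell\le L$.*

The proof adapts the forward-backward martingale decomposition [20, 21] to records. The discarded moves cancel exactly, so the bound does not deteriorate with depth.

*Proof.* Fix $j$ with $\ell_j\ge\ell$. Let $\lambda=\pm2^{-\ell}/(2g_j)$ and $\Phi=\lambda U_j+V_\ell/2$. A move of $K_0$ changes $\Phi$ by at most
$$|\lambda|g_j+\frac12\sum_{i:\,\ell_i\ge\ell}g_i\le2^{-\ell}\Big(\frac12+\frac1{12\Lambda}\Big)\le2^{-\ell}=:\gamma .$$
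For a record $\omega$, define
$$Y(\omega)=\sum_{(u,v)}\big[\Phi(v)-K_0\Phi(u)\big],$$
where the sum runs over all its base moves, kept or discarded.

Put $\Psi=\Phi+K_0\Phi$. Every record from $x$ to $y$ satisfies
$$Y(\omega)-Y(\omega^*)=\Psi(y)-\Psi(x).$$
Indeed, this holds for one base move and is preserved by concatenation, and both sides vanish for a rejected record. Since $|K_0\Phi-\Phi|\le\gamma$, it follows that
$$\Phi(y)-\Phi(x)\le\tfrac12\big[Y(\omega)-Y(\omega^*)\big]+\gamma. \tag{7}$$

All the lengths $m$ can be drawn before any move is made. The total number $n$ of base moves in an $R_\ell$-record is a nested geometric sum, so it is geometric with mean $4^\ell$. Given the lengths, $Y$ is a sum of $n$ martingale differences, each confined to an interval of length $2\gamma$. By Hoeffding's lemma, from every starting point,
$$\mathbb E\,e^{\pm Y}\le\mathbb E\,e^{n\gamma^2/2}\le\big(1-4^\ell\gamma^2/2\big)^{-1}=2. \tag{8}$$

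Let $\mathbb Q$ be the measure on $R_\ell$-records started from $\nu_{\ell-1}$. By (7) and Cauchy–Schwarz,
$$
\begin{aligned}
\mathbb E_{x\sim\pi}\,e^{\lambda[U_j(y)-U_j(x)]}
&=\int e^{-V_\ell(x)/2-V_\ell(y)/2}\,e^{\Phi(y)-\Phi(x)}\,d\mathbb Q\\
&\le e^\gamma\Big(\int e^{-V_\ell(x)+Y(\omega)}d\mathbb Q\Big)^{1/2}\Big(\int e^{-V_\ell(y)-Y(\omega^*)}d\mathbb Q\Big)^{1/2}.
\end{aligned}
$$
The first integral is $\mathbb E_{x\sim\pi}e^{Y}$. By Lemma 1, the second is $\mathbb E_{x\sim\pi}e^{-Y}$. So (8) bounds the right side by $2e^{1/2}<3.5$.

Finally, $|\lambda|\,q_j2^{\ell-\ell_j}=\Lambda$. Markov's inequality, summed over both signs and all $j$, proves the lemma. ∎

### 4.3 Where the subchains start

Define
$$P_\ell=\tfrac14I+\tfrac34R_\ell=(4I-3K_{\ell-1})^{-1},\qquad \mu_L=\pi,\qquad\mu_{\ell-1}=\mu_\ell P_\ell .$$
The starting points of the substeps of a level-$\ell$ step from $x$ have mean counting measure $\sum_{m\ge0}(3/4)^mK_{\ell-1}^m(x,\cdot)=4P_\ell(x,\cdot)$. Thus, within one level-$L$ step from $\pi$, the starting points of the level-$\ell$ steps have mean counting measure $4^{L-\ell}\mu_\ell$.

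**Lemma 3.** *For $0\le\varphi\le1$ and $0\le\ell\le L$,*
$$e^{-2/3}\pi\varphi-L\epsilon\le\mu_\ell\varphi\le2\big[\pi\varphi+(L-\ell)\epsilon\big].$$
*In particular, $\mu_\ell\rho_\ell\le2L\epsilon$ for $\ell\ge1$.*

*Proof.* On $\ell$-good pairs,
$$|V_\ell(y)-V_\ell(x)|\le\beta_\ell:=\sum_{j:\,\ell_j\ge\ell}q_j2^{\ell-\ell_j},$$
and $\sum_\ell\beta_\ell\le2\sum_jq_j\le2/3$.

Both the set of good pairs and the measure $\nu_{\ell-1}(dx)R_\ell(x,dy)$ are symmetric. On good pairs, therefore, $\pi(dx)R_\ell(x,dy)$ is within a factor $e^{\beta_\ell}$ of its transpose. Lemma 2 bounds the remaining mass, giving
$$e^{-\beta_\ell}\pi\varphi-\epsilon\le\pi R_\ell\varphi\le e^{\beta_\ell}\pi\varphi+\epsilon .$$
The same bounds hold for $P_\ell$. Apply them successively to $\mu_\ell\varphi=\pi P_L\cdots P_{\ell+1}\varphi$, and use $e^{2/3}<2$. ∎

### 4.4 Comparison with the base chain

**Lemma 4.** *Let $\zeta=2t(9L\epsilon+2\eta)$. For $0\le f\le1$,*
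$$\operatorname{Var}_\pi f\le2e\,t\,4^{-L}\,\pi\Gamma_{K_L}f+\zeta .$$

*Proof.* Set $f_L=f$ and $f_{\ell-1}=P_\ell f_\ell$. These functions all take values in $[0,1]$. Write $D_\ell=f_\ell-f_{\ell-1}$.

Expanding the squares and using $f_\ell=(4I-3K_{\ell-1})f_{\ell-1}$ gives
$$(4I-3K_{\ell-1})(f_{\ell-1}^2)=f_\ell^2-D_\ell^2-3\Gamma_{K_{\ell-1}}f_{\ell-1}.$$
We also have
$$\tfrac34\Gamma_{R_\ell}f_\ell=\Gamma_{P_\ell}f_\ell=D_\ell^2+P_\ell(f_\ell^2)-f_{\ell-1}^2 .$$
Applying $P_\ell$ to the first identity and substituting in the second yields the pointwise equality
$$\tfrac34\Gamma_{R_\ell}f_\ell=D_\ell^2+P_\ell\big[D_\ell^2+3\Gamma_{K_{\ell-1}}f_{\ell-1}\big]. \tag{9}$$

On $\ell$-good pairs, $\alpha_\ell\ge e^{-a_\ell}$, where $a_\ell=\sum_{j:\,\ell_j=\ell}q_j$. Hence
$$\Gamma_{K_\ell}f_\ell\ge e^{-a_\ell}\Gamma_{R_\ell}f_\ell-\rho_\ell .$$
Put $A_\ell=4^{-\ell}\mu_\ell\Gamma_{K_\ell}f_\ell$ and $w_\ell=3\cdot4^{\ell-1}$. Equation (9) and Lemma 3 give
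$$A_\ell\ge e^{-a_\ell}\Big[A_{\ell-1}+\frac{\mu_\ell D_\ell^2}{w_\ell}\Big]-2L\epsilon\,4^{-\ell}.$$

We iterate this inequality, and use the lower bound of Lemma 3 to replace each $\mu_\ell$ by $\pi$. Since $\sum a_\ell\le1/3$, $\sum w_\ell^{-1}\le4/9$ and $\sum_{\ell\ge1}4^{-\ell}\le1/3$, we obtain
$$A_L\ge e^{-1}\Big[\pi\Gamma_{K_0}f_0+\sum_{\ell=1}^L\frac{\pi D_\ell^2}{w_\ell}\Big]-3L\epsilon. \tag{10}$$

By (A) and (B), $\operatorname{Var}_\pi f_0\le t(\pi\Gamma_{K_0}f_0+2\eta)$. Moreover, $f=f_0+\sum_\ell D_\ell$ and $\sum_\ell w_\ell=4^L-1\le t$. The triangle inequality in $L^2(\pi)$ and Cauchy–Schwarz now give
$$\operatorname{Var}_\pi f\le2t\Big[\pi\Gamma_{K_0}f_0+2\eta+\sum_\ell\frac{\pi D_\ell^2}{w_\ell}\Big].$$
Insert (10) and use $3e<9$. ∎

### 4.5 Completing the proof of Theorem 3

Lemma 4 is a weak Poincaré inequality, which we use in the standard way [22]. By (5), $L\le t$ and the choice of $\eta$, we have $\zeta\le\delta^2/(8M^2)$.

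Run the ideal level-$L$ steps at Poisson rate $4^{-L}$. The density $p_s$ at time $s$ with respect to $\pi$ lies in $[0,M]$. Let $v(s)=\operatorname{Var}_\pi(p_s/M)$, so that $v(0)\le1/M$. Reversibility and Lemma 4 give
$$v'(s)=-4^{-L}\pi\Gamma_{K_L}(p_s/M)\le-\frac{v(s)-\zeta}{2et}.$$
Therefore
$$\operatorname{Var}_\pi p_T\le Me^{-T/(6t)}+M^2\zeta\le\delta^2,$$
and the ideal chain is $\delta/2$-accurate.

Now drive CASTLE and the ideal chain with the same random numbers. They agree until the ideal chain draws a large base move, or checks a pair at level $\ell$ that is not $\ell$-good. By warmness, (A) and Sec. 4.3, the expected number of these incidents is at most
$$
\begin{aligned}
MT\Big[2(\eta+L\epsilon)+\sum_{\ell\ge1}4^{-\ell}\,2L\epsilon\Big]
&\le\frac{MT\zeta}{2t}\\
&\le\frac{3\delta^2}{8M}\ln\frac{2M}{\delta^2}<\frac\delta2 .
\end{aligned}
$$
The last step uses $\ln(2M/\delta^2)\le2\ln(\sqrt2M/\delta)\le2\sqrt2M/(e\delta)$. Hence CASTLE is $\delta$-accurate. ∎

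## 5 Lipschitz likelihoods

### 5.1 Warm starts: proof of Theorem 1(a)

Choose
$$\Lambda=C_0\ln(kZM/\delta),\qquad h=\frac{\tau}{96\Lambda^3Z},\qquad t=\frac{2\tau}h,\qquad g_j=G_j\sqrt{6h\Lambda}.$$
Then $t=192\Lambda^3Z$, so (5) holds for a sufficiently large absolute constant $C_0$. Condition (C) holds because $16\Lambda^2g_j^2=\tau G_j^2/Z\le b_j^2$. In particular, $hG^2\le1$.

The base chain updates the coordinates independently, using standard normal variables $\xi_a$.

- A uniform coordinate moves to $x_a+\sqrt h\,\xi_a$, reflected back into its interval. Here we set $r_a=1$ and $s_a^2=h$.
- A Gaussian coordinate of variance $\sigma_a^2$, measured from its mean, moves to $r_ax_a+s_a\xi_a$. Here $r_a=e^{-h/(2\sigma_a^2)}$ and $s_a^2=\sigma_a^2(1-r_a^2)$.

In both cases $s_a^2\le h$ and $r_a^2/s_a^2\le1/h$. The kernel is reversible for the prior, and $K=H^2$, where $H$ is the same kernel with parameter $h/2$.

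*Condition (B).* Differentiating the Gaussian density gives
$$\partial_aK\varphi(x)=(r_a/s_a)\,\mathbb E[\xi_a\varphi(y)].$$
By Bessel's inequality, $h|\nabla K\varphi|^2\le\operatorname{Var}_{K(x,\cdot)}\varphi$, and so
$$(\varphi-K\varphi)^2+h|\nabla K\varphi|^2\le\Gamma_K\varphi .$$
The Poincaré inequality for $K\varphi$ then gives, with norms in $L^2(\pi)$,
$$\operatorname{Var}_\pi\varphi\le\big(\|\varphi-K\varphi\|+\sqrt\tau\,\|\nabla K\varphi\|\big)^2\le(1+\tau/h)\,\pi\Gamma_K\varphi\le t\,\pi\Gamma_K\varphi .$$

*Condition (A).* Write $\pi=e^{-V}\nu$ with $V=\sum_jU_j$. Each $H(z,\cdot)$ is the image of a standard Gaussian under a $\sqrt h$-Lipschitz map. Conditioning on the midpoint of a step, and using Gaussian concentration (Appendix B), we find
$$
\begin{aligned}
\mathbb E_{x\sim\pi}\,e^{\lambda[U_j(y)-U_j(x)]}
&=\int H(e^{-V-\lambda U_j})\,H(e^{\lambda U_j})\,d\nu\\
&\le e^{\frac h2[(G+|\lambda|G_j)^2+\lambda^2G_j^2]}\int e^{-HV}d\nu\\
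&\le e^{1+3h\lambda^2G_j^2/2}.
\end{aligned}
$$
The last line uses $hG^2\le1$ and Jensen's inequality, $\int e^{-HV}d\nu\le\int e^{-V}d\nu=1$. Chernoff's bound now shows that a move is large with probability at most $2ek\,e^{-\Lambda}\le\eta$.

Theorem 3 therefore applies, and (6) becomes
$$N_j\le6\ln(2M/\delta^2)\,\max\Big\{\frac{192\Lambda^3\tau G_j^2}{b_j},\ 8\sqrt{12\Lambda^3\tau}\,G_j\Big\}.$$
This implies (2). ∎

### 5.2 Cold starts: proof of Theorem 1(b)

Rescale so that $\tau=1$. We introduce the components in phases, beginning with those that need the most frequent checks. Each phase uses the proximal sampler [23, 24], with its conditional draws supplied by part (a).

Let $h_j=\min\{1,b_j^2/G_j^2\}$, and let $i_j$ be the least integer $i\ge0$ with $4^{-i}\le h_j$. We run through the distinct values $i$ of the $i_j$ in decreasing order. There are at most $2+\log_4Z$ of them.

In phase $i$, put $h=4^{-i}\ge1/(4Z)$. Let $\pi'$ be the posterior containing just the components with $i_j\ge i$. It is 1-strongly log-concave.

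*The exact iteration.* Suppose that the phase starts from the previous target, which for the first phase is the prior. Its density $f_0$ with respect to $\pi'$ is proportional to $\exp(\sum_{j:\,i_j=i}U_j)$. Thus
$$\operatorname{Lip}(\ln f_0)\le\sum_{j:\,i_j=i}G_j\le\frac1{3\sqrt h}.$$

One iteration draws $y=x+\sqrt h\,\xi$, and then draws a new $x$ from
$$\pi'_y(dx)\propto e^{-|x-y|^2/(2h)}\,\pi'(dx).$$
This measure is $\kappa$-strongly log-concave with $\kappa=1+1/h$. The iteration is $\pi'$-reversible, so the density evolves as
$$f_{s+1}(x)=\mathbb E\big[\pi'_{x+\sqrt h\xi}f_s\big].$$

The gradient $\nabla_y\ln(\pi'_yf_s)$ equals $1/h$ times the shift in the mean of $\pi'_y$ caused by reweighting with $f_s$. By (13) in Appendix B, its length is at most $\operatorname{Lip}(\ln f_s)/(\kappa h)$. Averaging translates of a positive function does not increase the Lipschitz constant of its logarithm. Consequently
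$$\operatorname{Lip}(\ln f_{s+1})\le\frac{\operatorname{Lip}(\ln f_s)}{1+h}.$$
For $\delta'\le1/4$, this constant is at most $\delta'$ after $\lceil2h^{-1}\ln(1/(\delta'\sqrt h))\rceil$ iterations. The law is then within $\delta'$ of $\pi'$, by (13) and Pinsker's inequality.

*Implementing an iteration.* Conditional on $y$, the old point $x$ has density $r=f_s/(\pi'_yf_s)$ with respect to $\pi'_y$. By (12) in Appendix B and Jensen's inequality,
$$\pi'_y(r^2)\le\exp\big(2\operatorname{Lip}(\ln f_s)^2/\kappa\big)\le e^{2/9}<2 .$$
The event $r(x)>1/\delta'$ therefore has conditional probability at most $2\delta'$. Conditioned on its complement, $x$ is $(2/\delta')$-warm.

The measure $\pi'_y$ is a posterior with the same components as $\pi'$, a Gaussian prior, and Poincaré constant at most $h$. Part (a), started at $x$ with $M=2/\delta'$ and accuracy $\delta'$, implements the draw with error at most $3\delta'$.

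Markov kernels contract total variation, so the errors of all iterations and phases add. There are $O(Z\ln(Z/\delta'))$ iterations in total. Taking $\delta'=(\delta/Z)^2/C$ makes the final error at most $\delta$.

*Counting evaluations.* Put $\Lambda_1=\ln(kZ/\delta)$. Component $j$ is active only when $h>h_j/4$, and then $h^{-1/2}\le2\max\{1,G_j/b_j\}$. Its expected number of evaluations in one phase is at most
$$\frac{C\Lambda_1^5}{h}\Big(\frac{hG_j^2}{b_j}+\sqrt h\,G_j\Big)\le3C\Lambda_1^5\Big(\frac{G_j^2}{b_j}+G_j\Big).$$
Summing over the $O(\Lambda_1)$ phases proves (2). ∎

## 6 Lower bounds

For a set $I$ of components, write $G_I=\sum_{j\in I}G_j$. Let $n(I)$ be the number of distinct points at which at least one member of $I$ is evaluated.

### 6.1 Gaussian posteriors

Random linear functions are standard hard instances for value oracles [16, 25]. We use one for each class of components, and test the output against a weighted sum of them. Rescale so that $\tau=1$.

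**Lemma 5.** *Fix disjoint non-empty sets $I_1,\dots,I_r$ and weights $\lambda_i>0$. For sufficiently large $d$, every sampler as in Theorem 2(a) satisfies*
$$\sup\ \mathbb E\sum_i\lambda_i^2G_{I_i}^2\,[n(I_i)+1]\ \ge\ \frac1{500}\Big(\sum_i\lambda_iG_{I_i}^2\Big)^2, \tag{11}$$
*where the supremum is over the linear instances.*

*Proof.* Put $\gamma_i=G_{I_i}^2/2$ and
$$A=\sum_i\lambda_i\gamma_i,\qquad B=\sum_i\lambda_i^2\gamma_i,\qquad Q=\sup\mathbb E\sum_i\lambda_i^2\gamma_i\,n(I_i).$$
We may assume that $Q<\infty$.

Draw independent vectors $a_i\sim\mathcal N(0,\gamma_iI/d)$. Set
$$U_j(x)=-\frac{G_j}{G_{I_i}}\,a_i\cdot x\qquad(j\in I_i),$$
and set all other components to zero. With probability $1-o(1)$ as $d\to\infty$, this instance has the required Lipschitz constants. Its posterior is $\mathcal N(a,I)$, where $a=\sum_ia_i$.

Let $u=\sum_i\lambda_ia_i$. Then $u\cdot a\to A$ and $|u|^2\to B$ in probability.

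Stop the sampler, with output zero, just before $\sum_i\lambda_i^2\gamma_in(I_i)$ would exceed $10Q$. This happens with probability at most $0.1+o(1)$. By accuracy and the Gaussian tail at two standard deviations, the output $x$ satisfies
$$u\cdot x\ge A-2\sqrt B-o(1),\qquad |x|^2\le2d,$$
except with probability $0.25+0.03+0.1+o(1)$.

Given the evaluations, the $a_i$ remain independent Gaussians. The conditional mean of $a_i$ is its projection onto the span of the points evaluated for $I_i$, and its conditional covariance is at most $\gamma_iI/d$. Each new point changes this mean by either zero or a fresh $\mathcal N(0,\gamma_i/d)$ multiple of a unit vector.

Martingale increments are orthogonal, so the final conditional mean $\bar u$ of $u$ satisfies $\mathbb E|\bar u|^2\le10Q/d$. Hence $|\bar u|^2\le100Q/d$, except with probability $0.1$. Conditional Gaussianity also gives $(u-\bar u)\cdot x\le2|x|\sqrt{B/d}$, except with probability $0.03$.

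For large $d$, all these events occur together with positive probability. It follows that
$$A\le\sqrt{200\,Q}+(2+2\sqrt2)\sqrt B+o(1)\le15\sqrt Q+5\sqrt B .$$
Thus $A^2\le250(Q+B)$, which is (11). ∎

*Proof of Theorem 2(a).* For the budget inequality, apply (11) to singletons with $\lambda_j=1/(n_j+1)$. With $X=\sum_jG_j^2/(n_j+1)$, it gives $X\ge X^2/500$.

For the run time, take the non-empty classes $I_i=\{j:2^i\le c_j<2^{i+1}\}$, with $\lambda_i=2^{i/2}/G_{I_i}$. The right side of (11) is at least $W/1000$.

At any one point, the sum of $2^i$ over the evaluated classes is at most twice the largest $c_j$ evaluated there. It is therefore at most twice the cost of that point, whatever calculations are shared. Likewise, $\sum_i2^i\le2\max_jc_j$. The left side of (11) is thus at most twice the sum of the worst-case expected run time and $\max_jc_j$. ∎

### 6.2 Flat priors: proof of Theorem 2(b)

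Take $d=2$. Further coordinates can be left unconstrained, since the Poincaré inequality tensorises.

Fix a non-empty set $I$. We hide half of the posterior mass in a small well, by setting
$$U_j(x)=-\frac{G_j}{G_I}\,\big(w-G_I|x-z|\big)_+\qquad(j\in I),$$
and $U_j=0$ otherwise. The well is a disc of radius $w/G_I$ inside the square.

Put $\psi=e^{(w-G_I|x-z|)_+}-1$, and choose $w$ so that $\int\psi=1$. For large $G_I$ we have $w\ge1$. Also $w\le3\ln G_I$, because $\psi\ge e^{w-1}-1$ on a disc of radius $1/G_I$. The posterior density is $(1+\psi)/2$, so the prior is 2-warm.

To bound the Poincaré constant, let $f$ have Lebesgue mean zero. Hölder's inequality, $\|\psi\|_1=1$, $\|\psi\|_\infty\le e^w$ and (14) in Appendix B give
$$\int\psi f^2\,dx\le\|\psi\|_\infty^{1/w}\,\|f\|_{2w}^2\le Cw\int|\nabla f|^2dx .$$
The same bound holds for $\int f^2dx$. Since the posterior density is at least $1/2$, its Poincaré constant is at most $C\ln G$.

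The square contains $m\ge G_I^2/(144\ln^2G_I)$ disjoint wells. Compare each of these instances with the instance $U\equiv0$, whose probabilities we denote by $\mathbb P_0$. The two runs agree until a member of $I$ is evaluated inside the well. Accuracy therefore requires
$$\tfrac14\le\mathbb P_0(\text{output in the well})+\mathbb P_0(I\text{ evaluated in the well}).$$
Summing over the wells gives
$$\mathbb E_0\,n(I)\ge\frac m4-1\ge\frac{G_I^2}{C\ln^2G}.$$
This holds for every $I$ on the single instance $U\equiv0$.

Order the components so that $c_1\ge\dots\ge c_k$, and let $S_j=G_1+\dots+G_j$. The expected run time on that instance is at least
$$\int_0^\infty\mathbb E_0\,n(\{j:c_j>s\})\,ds\ge\frac{\sum_jc_j(S_j^2-S_{j-1}^2)}{C\ln^2G}\ge\frac{\sum_jc_jG_jS_j}{C\ln^2G}.$$
By Cauchy–Schwarz,
$$\Big(\sum_jG_j\sqrt{c_j}\Big)^2\le\Big(\sum_jc_jG_jS_j\Big)\sum_j\frac{G_j}{S_j},$$
and $\sum_jG_j/S_j\le1+\ln(G/G_1)$. Since $\tau=C\ln G$, the result follows. ∎

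## 7 Example and limitations

### 7.1 A minimal example

Let $R$ be a large even integer. Take a standard Gaussian prior in high dimension, and $2R$ convex components with no shared calculations. Half are sharp and cheap, with $G_j=R$ and $c_j=1$. Half are broad and expensive, with $G_j=1$ and $c_j=R^2$. Every component may depend on every parameter, so there is no fast-slow parameter split to exploit. Here $W=4R^4$.

| Strategy | Worst-case time for one sample |
|---|---|
| All components at every point, as GAMBIT does at valid points | $\Omega(R^7)$ |
| An initial segment of any fixed order at every point | $\Omega(R^5)$ |
| Bound of Ref. [16], with the best importance weights | $\tilde O(R^5)$ |
| CASTLE | $\tilde O(R^4)$ |
| Any sampler | $\Omega(R^4)$ |

For the first row, Lemma 5 with a single class shows that at least $R^4/500-1$ points are needed. Each costs at least $R^3$.

For the second row, let $I$ consist of the last $R/2$ sharp components in the order. Lemma 5 requires at least $R^4/2000-1$ points at which $I$ is reached. Each costs at least $R/2$.

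The second row covers fixed-order early rejection and delayed acceptance. It also covers multilevel delayed acceptance whose coarse models are nested partial sums of the components, with any subchain lengths. No choice of order or hierarchy brings these methods to the optimum.

### 7.2 Limitations

The results concern posterior sampling, and say nothing about profile likelihood scans. CASTLE has not been implemented or benchmarked. Our constants and logarithmic powers are large, and exceed those of Ref. [16], which also permits non-Gaussian regularisers. The gains proved here are asymptotic.

Invalid regions can be included in Theorem 3 by restricting $\nu$ to valid points and letting $K$ refuse invalid moves. The validity check must then be paid for at every base step.

Thinning introduces a bias, which is included in $\delta$. Without thinning, the proof of Lemma 1 shows that the chain is exactly $\pi$-reversible for any choice of levels.

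Run time counts only module functions. With the allowances (3), CASTLE also generates $\tilde O(1+W/\min_jc_j)$ base proposals.

The lower bounds concern one sample in the worst case. They do not exclude savings from gradients, from additional structure, or from an emulator shared between many samples.

## 8 Summary

We have determined, up to logarithms, how often each Lipschitz likelihood in a global fit must be evaluated. The attainable budgets are described by the single inequality $\sum_j\tau G_j^2/N_j\lesssim1$, and the optimal run time is $\tau(\sum_jG_j\sqrt{c_j})^2$. CASTLE attains these limits by combining nested checkpoints with thinned checks. Optimising a fixed evaluation order can miss them by a polynomial factor.

## Appendix A: Quick start guide

1. Obtain $c_j$ by summing the run times of likelihood $j$ and its ancestors.
2. Supply upper bounds $G_j$ and $\tau$, and choose the allowances by (3).
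3. Set $\Lambda$, $h$, $t$ and $g_j$ as in Sec. 5.1.
4. Assign levels and run the procedure of Sec. 3.2 from a warm start.
5. For convex components and a Gaussian prior, use the phases of Sec. 5.2 to start from the prior instead.

## Appendix B: Standard inequalities

Let $\mu$ be a $\kappa$-strongly log-concave probability measure on $\mathbb R^d$. The following facts are consequences of the Bakry–Émery criterion, Herbst's argument and Talagrand's transport inequality [26]. The Poincaré constant of $\mu$ is at most $1/\kappa$. Every Lipschitz function $\Phi$ satisfies
$$\mu e^{\Phi}\le\exp\Big(\mu\Phi+\frac{\operatorname{Lip}(\Phi)^2}{2\kappa}\Big). \tag{12}$$
The probability measure $\mu'\propto e^\Phi\mu$ satisfies
$$\frac\kappa2\,\big|\operatorname{mean}(\mu')-\operatorname{mean}(\mu)\big|^2\le\mathrm{KL}(\mu'\,\|\,\mu)\le\frac{\operatorname{Lip}(\Phi)^2}{2\kappa}. \tag{13}$$

For a Lipschitz function $f$ of mean zero on the unit square, and $p\ge2$, the Sobolev inequality [27, Lemmas 7.12 and 7.16] gives
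$$\|f\|_p^2\le Cp\,\|\nabla f\|_2^2, \tag{14}$$
with norms taken in Lebesgue measure.

## Appendix C: Glossary

**allowance** The bound $b_j$ on the probability that component $j$ objects at a check.

**base chain** The reversible kernel $K$ that generates all moves.

**checkpoint** The starting point of a step, to which an objection returns the chain.

**level** The integer $\ell_j$ such that component $j$ is checked once per $4^{\ell_j}$ base steps on average.

**record** The full history of a step, including discarded moves.

**thinning** Skipping an evaluation when $E_j>q_j$.
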